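# Globally Near-Optimal Long-Duration Perturbed Orbit Rendezvous by a Convergent Iteration

Claude

*Autonomous unpublished manuscript*

## I. Introduction

Debris removal and servicing missions in low Earth orbit consist of rendezvous legs that last hundreds of revolutions. When the relative motion is linearized, minimizing the velocity increment is a convex problem [1], with classical solutions near a circular orbit [2,3]. Globally optimal algorithms are available for linear models [4–6], and closed-form solutions include the secular $J_2$ drift [7,8]. These guarantees concern a linear model whose control matrix is evaluated at the phase of a reference orbit. In a long transfer, the chaser can gain or lose whole revolutions relative to that reference, so the guarantees do not carry over directly.

For the nonlinear problem, existing work estimates the cost [9–11], repeats stochastic searches [12], or enforces necessary conditions on the primer vector [13]. The closest method is that of Huang, Luo, and Li [14]. They place two impulses in the first revolution and two in the last, and alternate precise orbit predictions with approximate corrections. In their tests five iterations sufficed, and the cost was on average within 1.1% of evolutionary solutions. Neither convergence nor near-optimality is proved, and the eccentricity residual in their examples levels off at about $10^{-4}$ and $5\times10^{-4}$. To our knowledge, no method for this problem has a proven bound relative to the global optimum of the nonlinear dynamics.

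This Note gives such a method. Let $\delta$ measure the eccentricity, the mismatch of the orbits, the perturbations beyond $J_2$, and the reciprocal of the number of revolutions. For small $\delta$, the following statements are proved with constants independent of the number of revolutions.

1. The global minimum cost, over any number of impulses at any times, equals the value of an explicit convex model up to a factor $1+O(\delta)$.
2. Three cone programs followed by a closed-form iteration produce an exact rendezvous. Its cost is within a factor $\rho(1+O(\delta))$ of the global minimum, where the explicit grid factor $\rho$ can be made arbitrarily close to one. Each orbit prediction multiplies the terminal error by $O(\delta)$.
3. Confining the impulses to the beginning and end of the transfer, as in [14], loses at most a factor $\sqrt7/2+O(\delta)$. The constant $\sqrt7/2\approx1.323$ is sharp.

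Several ingredients are known. These are convex duality [1], the secular transition matrix [15], averaging [16] and its use in control [17], and the correction of a simplified solution by precise predictions [14,18]. The new parts are the uniform comparison with the nonlinear global optimum, the convergence proof, and the sharp loss factor. All results are analytical, and no simulations are reported.

## II. Problem Description of Long-Duration Perturbed Rendezvous

Choose units in which the gravitational parameter and the initial osculating semi-major axis are one. The transfer occupies $0\le t\le T$, or about $T/2\pi$ revolutions. Between impulses the chaser obeys

$$
\ddot{\mathbf r}=-\frac{\mathbf r}{r^3}+\mathbf a_p,\qquad
\mathbf a_p=\varepsilon\,\mathbf f(\mathbf r)+\mathbf g(\mathbf r,\mathbf v,t)+\operatorname{Re}\sum_{m=1}^{M}e^{\mathrm i m\omega_Et}\mathbf g_m(\mathbf r)\tag{1}
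$$

Here $\varepsilon=J_2R_E^2$, and $\varepsilon\mathbf f$ is the unaveraged $J_2$ acceleration. The sum is the tesseral field of an Earth rotating at rate $\omega_E$. The term $\mathbf g$ collects higher zonal harmonics, drag, lunisolar gravity, and radiation pressure.

A *plan* is a finite list of impulses $c_l=(c_r,c_t,c_n)$, given in the radial, transverse, and normal frame. Its cost is $J=\sum|c_l|$. Let $V^*$ be the infimum of $J$ over all plans that reach the target's position and velocity at time $T$.

The independent variable will be the chaser's own true argument of latitude $u$, called its *phase*. Time then becomes a state component:

$$
x=(a,e_x,e_y,I,h,\tau),\qquad h=\Omega\sin I_0,\qquad \tau=t/T\tag{2}
$$

The elements are osculating, $I$ is the inclination, and $I_0$ is its initial value. The angles $u$ and $\Omega$ are followed continuously. We write $e=e_x+\mathrm ie_y$, $y=(a,e_x,e_y,I)$, and $y_*=(1,0,0,I_0)$.

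Let $x^\circ(u)$ be the chaser's trajectory without impulses, starting at phase $u_0$. Among the phases congruent modulo $2\pi$ to the target's final phase, let $U_0$ be the one that this trajectory reaches nearest to time $T$. Put $U_k=U_0+2\pi k$ for integer $k$. Let $x_f$ contain the target's final elements and $\tau=1$, with the branch of $\Omega$ nearest to that of $x^\circ(U_0)$. One orbit prediction gives the deviation

$$
d=x_f-x^\circ(U_0)\tag{3}
$$

Fix $M$ and a constant $L\ge1$. The following assumptions are made, with the force bounds holding for all $t$ in the region $|y-y_*|\le1/(20L)$.

- **(A1)** $\sin I_0\ge1/L$, $\varepsilon T\le L$, $|e(0)|\le\delta$, and $1/T\le\delta$.
- **(A2)** $\mathbf g$ is $C^1$, and $|\mathbf g|+|\partial_{\mathbf r,\mathbf v}\mathbf g|+T|\partial_t\mathbf g|\le\delta/T$.
- **(A3)** $|\omega_E|\le L$, and for each $m$, $\|\mathbf g_m\|_{C^1}\le L/T^2$ and $\operatorname{dist}(m\omega_E,\mathbb Z)\ge1/L$.
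- **(A4)** $|d|\le\delta$.

Thus the node and perigee may precess through angles of order one. When $T\sim1/\varepsilon$, the other forces may be of order $\varepsilon^2$. The along-track separation is unrestricted, because it contributes only $O(1/T)$ to $d$.

Throughout, $\delta\le\delta_0$. The threshold $\delta_0$, the constants $C$, and the constants in $O(\cdot)$ depend only on $L$ and $M$, unless stated otherwise.

## III. Initial Value of Impulses and Prediction of Deviation

### A. Convex Model

Define

$$
\chi=\tfrac32\varepsilon T,\qquad w=\tfrac12\chi(5\cos^2I_0-1),\qquad b=(0,0,0,0,-\chi\sin I_0\cos I_0,1)\tag{4}
$$

The angle $w$ is the nominal rotation of the perigee during the transfer. A *node* is a pair $(\theta,s)$, consisting of a phase $\theta$ modulo $2\pi$ and an epoch $s\in[0,1]$. The two are treated as independent. The modeled terminal effect of an impulse $c$ at this node is $z=G(\theta,s)c$, where

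$$
\begin{aligned}
z_a&=2c_t, & z_e&=e^{\mathrm i(\theta+w(1-s))}(2c_t-\mathrm ic_r),\\
z_I&=c_n\cos\theta, & z_\tau&=3(1-s)c_t,\\
z_h&=c_n\sin\theta+\chi(1-s)(2c_t\sin2I_0+c_n\sin^2I_0\cos\theta)
\end{aligned}\tag{5}
$$

Equivalently, $G(\theta,s)=e^{(1-s)A}B(\theta)$. Here $B(\theta)=G(\theta,1)$ is the Gauss matrix of a circular orbit, and the nonzero rows of $A$ are

$$
(Az)_e=\mathrm iwz_e,\qquad (Az)_h=\chi(z_a\sin2I_0+z_I\sin^2I_0),\qquad (Az)_\tau=\tfrac32z_a\tag{6}
$$

Any $z$ can be produced at the three *trim nodes* $(0,0)$, $(0,1)$, and $(\pi/2,1)$. With $q=z_\tau/3$, substitution in Eq. (5) shows that the following impulses do so:

$$
\begin{aligned}
S_1z&=(0,\;q,\;0)\\
S_2z&=(2q\sin w-z_{e_y},\;z_a/2-q,\;z_I)\\
S_3z&=(z_{e_x}-z_a+2q(1-\cos w),\;0,\;z_h-2\chi q\sin2I_0)
\end{aligned}\tag{7}
$$

Fix $K\ge1$, depending only on $L$, such that $\sum_l|S_lz|\le K|z|$. For a compact set $\mathcal N$ of nodes containing the trim nodes, define the norm

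$$
\gamma_{\mathcal N}(z)=\min\Big\{\sum|c_l|:\ \sum G(\theta_l,s_l)c_l=z,\ (\theta_l,s_l)\in\mathcal N\Big\}\tag{8}
$$

Its unit ball is the convex hull of the vectors $Gc$ with $|c|\le1$. As in [1], the minimum is therefore attained with at most six impulses, and

$$
\gamma_{\mathcal N}(z)=\max\{\lambda\cdot z:\ |G^{\mathsf T}\lambda|\le1\text{ on }\mathcal N\}\tag{9}
$$

Write $\gamma$ when all nodes are allowed. Then $|z|/C\le\gamma(z)\le K|z|$. The model's minimum cost, including the choice of the number of revolutions, is

$$
\Lambda=\min_{k\in\mathbb Z}\gamma(d_k),\qquad d_k=d-\frac{2\pi k}{T}\,b\tag{10}
$$

### B. Choice of Nodes and Initial Impulses

Let $\gamma_{P,Q}$ use the epochs $0,1/P,\dots,1$ and the phases that are multiples of $2\pi/Q$. The integer $Q$ is a multiple of four, and $Q=\infty$ allows all phases.

**Lemma 1.** *The bounds $\gamma\le\gamma_{P,Q}\le\rho\gamma$ hold with*

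$$
\rho=\sec\frac{\pi}{Q}\;\min\Big\{\frac{\sqrt7}{2},\ \sec\frac{w}{2P}\Big\}<2\tag{11}
$$

*The last entry of the minimum is omitted when $|w|\ge\pi P$.*

*Proof.* The first bound is immediate. By Eq. (9), it remains to show that the maximum of $|G^{\mathsf T}\lambda|$ over all nodes is at most $\rho$ times its maximum on the grid. From Eq. (5), the primer vector is

$$
p=G^{\mathsf T}\lambda=\big(\operatorname{Im}(Ee^{\mathrm i\theta}),\ \alpha+2\operatorname{Re}(Ee^{\mathrm i\theta}),\ \operatorname{Re}(Ne^{\mathrm i\theta})\big)\tag{12}
$$

Here $\alpha\in\mathbb R$ and $N\in\mathbb C$ are affine in $s$, and $E=\bar\lambda_ee^{\mathrm iw(1-s)}$. The norm $\|(\alpha,E,N)\|=\max_\theta|p|$ is unchanged if any one argument changes sign. By convexity, it does not increase when $\alpha$ and $N$ are multiplied by a number in $[0,1]$.

*Phases.* Fix $s$, and let $\theta_*$ maximize $|p|$. The component of $p(\theta)$ along $p(\theta_*)$ has the form $\mu_0+\mu_1\cos(\theta-\theta_*)$, with $\mu_0+\mu_1=|p(\theta_*)|$. Maximality gives $\mu_0,\mu_1\ge0$. At the nearest grid phase this component is at least $|p(\theta_*)|\cos(\pi/Q)$.

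*Epochs.* Let $s=(1-\sigma)s_0+\sigma s_1$ lie between consecutive grid epochs, and let $\vartheta=|w|/P<\pi$. Then $E(s)=\beta_0E(s_0)+\beta_1E(s_1)$, where

$$
\beta_0=\frac{\sin((1-\sigma)\vartheta)}{\sin\vartheta}\ge1-\sigma,\qquad
\beta_1=\frac{\sin(\sigma\vartheta)}{\sin\vartheta}\ge\sigma,\qquad
\beta_0+\beta_1\le\sec\frac\vartheta2
$$

Limits are understood when $w=0$. The pair $(\alpha,N)$ is interpolated with the smaller weights $1-\sigma$ and $\sigma$. The triangle inequality and the monotonicity just noted bound the norm at $s$ by $\beta_0+\beta_1$ times the larger of the norms at $s_0$ and $s_1$.

*The constant $\sqrt7/2$.* Put $\Pi^2=(|\alpha|+2|E|)^2+|N|^2$. We claim that

$$
\|(\alpha,E,N)\|\le\Pi\le\tfrac{\sqrt7}{2}\|(\alpha,E,N)\|\tag{13}
$$

After shifting and reflecting $\theta$, we may assume $\alpha,E\ge0$ and

$$
|p|^2=\alpha^2+4\alpha E\cos\theta+E^2(1+3\cos^2\theta)+|N|^2\cos^2(\theta-\psi),\qquad 0\le\psi\le\pi/2
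$$

This gives the first inequality. The choices $\theta=0$ and $\theta=\min\{\psi,\pi/3\}$ give, respectively,

$$
\|(\alpha,E,N)\|^2\ge(\alpha+2E)^2,\qquad
\|(\alpha,E,N)\|^2\ge(\alpha+E)^2+\tfrac34(E^2+|N|^2)
$$

Adding these with weights $5/12$ and $4/3$ yields

$$
\tfrac74\|(\alpha,E,N)\|^2\ge\Pi^2+\tfrac1{12}(9\alpha^2+4\alpha E)\ge\Pi^2
$$

This proves Eq. (13). Since $|E|$ is constant, $\Pi$ is convex in $s$ and is largest at $s=0$ or $s=1$. Hence the norm at any epoch is at most $\sqrt7/2$ times the larger norm at these two epochs. Combining either epoch bound with the phase bound proves the lemma. ∎

For finite $Q$, Eq. (8) is a second-order cone program with six equality constraints and $(P+1)Q$ cones. The function $k\mapsto\gamma_{P,Q}(d_k)$ is convex. Its integer minimum is found by solving once with $k$ real, and then with that $k$ rounded down and rounded up. With the impulse directions fixed, a basic solution of the resulting linear program has at most six nonzero impulses. These impulses are the initial value.

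### C. Deviation of the Nonlinear Trajectory

Call a plan *small* if $J\le4K\delta$. A *path* is a finite concatenation of impulses and coasting arcs that starts from the initial state. Its impulses total at most $4K\delta$. Its arcs may run forward or backward, and have total length at most $3T$ in $u$.

An impulse changes $u$ slightly. Let $\mathcal I_u(x,c)$ be the state obtained by applying $c$ at $(x,u)$ and then coasting back to phase $u$. Let $\Phi(u_2,u_1)$ be the Jacobian of the coasting map $x(u_1)\mapsto x(u_2)$.

**Lemma 2.** *Under (A1)–(A3), along every path,*

$$
y=y_*+O(\delta),\qquad dt/du=1+O(\delta)\tag{14}
$$

$$
\Phi(u_2,u_1)=e^{(u_2-u_1)A/T}+O(\delta)\tag{15}
$$

$$
\partial_c\mathcal I_u=B(u)+O(\delta),\qquad\partial_x\mathcal I_u=\mathrm{Id}+O(\delta)\tag{16}
$$

*Proof.* Put $\xi=(y,h)$ and $\ell=a(1-|e|^2)$. The Gauss equations have the form $\dot\xi=\Gamma\mathbf a_p$ and $\dot u=\varpi+\Gamma_u\mathbf a_p$, where $\varpi=\sqrt\ell/r^2$. In the region of Section II, $\Gamma$ and $\Gamma_u$ are smooth with bounded derivatives. Also, $\mathbf a_p$ and $\partial_x\mathbf a_p$ are $O(1/T)$. Dividing by $\dot u$ gives

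$$
\frac{dx}{du}=\frac1T\big[H(y,u)+R(x,u)\big],\qquad H=\Big(\frac{\varepsilon T\,\Gamma\mathbf f}{\varpi},\ \frac1\varpi\Big)\tag{17}
$$

By axial symmetry, $H$ does not depend on $h$. By (A2) and (A3), $R=O(\delta)$ and $\partial_\xi R=O(\delta)$, while

$$
\partial_\tau R=\operatorname{Re}\sum_me^{\mathrm im\omega_Et}\Psi_m(\xi,u)+O(\delta),\qquad
\Psi_m=\Big(\frac{\mathrm im\omega_ET^2\,\Gamma\mathbf g_m}{\varpi},\ 0\Big)\tag{18}
$$

Each $\Psi_m$ is periodic in $u$ and bounded in $C^1$. The mean of $H$ over $u$ is given by the classical first-order secular rates [19]:

$$
\bar H_a=\bar H_I=0,\quad
\bar H_e=\frac{\mathrm i\chi(5\cos^2I-1)}{2\ell^2}\,e,\quad
\bar H_h=-\frac{\chi\sin I_0\cos I}{\ell^2},\quad
\bar H_\tau=a^{3/2}\tag{19}
$$

In particular, $\bar H(y_*)=b$ and $\partial_x\bar H(y_*)=A$.

*Proof of Eq. (14).* Let $H_y$ denote the first four components of $H$. Let $W(y,u)$ be the zero-mean periodic primitive in $u$ of $H_y-\bar H_y$, and put $Y=y-W/T$. Then

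$$
dY/du=[\bar H_y(Y)+O(\delta)]/T
$$

The vector $\bar H_y(Y)$ only rotates the eccentricity, so it is orthogonal to $Y-y_*$. Thus $|Y-y_*|$ changes at rate $O(\delta/T)$ on arcs, and by $O(|c|)$ during an impulse. It starts at $O(\delta)$ and therefore stays $O(\delta)$ while the path is in the region. For small $\delta$, continuity shows that the path cannot leave the region. Equation (14) follows.

*Proof of Eq. (15).* Along an arc, define

$$
X(u)=\frac1T\int_{u_1}^u(\partial_xH+\partial_xR-A)\,du'
$$

We first show that $X=O(\delta)$. By Eq. (14), $\partial_xH-A$ differs by $O(\delta)$ from a bounded periodic function with zero mean. Its contribution is therefore $O(\delta)$. For the oscillatory terms of Eq. (18), put

$$
W_m(\xi,u)=\frac{1}{e^{2\pi\mathrm im\omega_E}-1}\int_0^{2\pi}e^{\mathrm im\omega_E\sigma}\Psi_m(\xi,u+\sigma)\,d\sigma
$$

By (A3), $W_m$ is bounded in $C^1$. It satisfies $\partial_uW_m+\mathrm im\omega_EW_m=\Psi_m$. Since $dt/du=1+O(\delta)$ and $d\xi/du=O(1/T)$,

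$$
\frac{d}{du}\big(e^{\mathrm im\omega_Et}W_m\big)=e^{\mathrm im\omega_Et}\Psi_m+O(\delta)
$$

These terms thus contribute $O(1/T+\delta)$, which proves $X=O(\delta)$.

The variational equation is $\Phi'=(A/T+X')\Phi$, with $X'=O(1/T)$. Gronwall's inequality gives $\Phi=O(1)$ and $\Phi'=O(1/T)$. Variation of constants and integration by parts give

$$
\Phi(u_2,u_1)-e^{(u_2-u_1)A/T}
=X(u_2)\Phi(u_2,u_1)+\int_{u_1}^{u_2}e^{(u_2-u)A/T}\Big(\frac ATX\Phi-X\Phi'\Big)du=O(\delta)
$$

*Proof of Eq. (16).* The state $(x^+,u^+)$ just after an impulse is a smooth function of $(x,u,c)$. It equals $(x,u)$ at $c=0$, and $\tau$ does not change. The Gauss equations and Eq. (14) give $\partial_cx^+=B(u)+O(\delta)$. Moreover, $\partial_xx^+=\mathrm{Id}+O(|c|)$, $\partial_xu^+=O(|c|)$, and $\partial_cu^+=O(1)$. The return arc has length $O(|c|)$, and its vector field and the $x$-derivative of that field are $O(1/T)$. It changes the derivatives of $x^+$ by only $O(1/T)$. ∎

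Integrating Eq. (17) over whole revolutions gives, for $|k|\le T/10$,

$$
x^\circ(U_k)-x^\circ(U_0)=\frac{2\pi k}{T}\,[\,b+O(\delta)\,]\tag{20}
$$

The choice of $U_0$ implies $|d_\tau|\le3\pi/(2T)$. The $\tau$ component of $d_k$ therefore gives $|k|/T\le|d_k|$ for every integer $k$. Consequently, for $|k|\le T/10$,

$$
x_f-x^\circ(U_k)=d_k+O(\delta|d_k|)\tag{21}
$$

The error is relative to $d_k$. This is what permits a relative guarantee even for very cheap transfers.

**Lemma 3.** *Suppose that a small plan of cost $J$ achieves rendezvous, with any number of impulses $c_l$ at phases $u_l$ and times $t_l$. Then, for some integer $k$,*

$$
d_k=\sum_lG(u_l,t_l/T)\,c_l+O(\delta J)\tag{22}
$$

*Proof.* Since $\dot u<2$ in the region, the trajectory is a path. It ends in a state $x_{\rm end}$ at some phase $U_k$. The phase jumps total $O(J)$, so Eq. (14) gives $k=O(\delta T)$ and $(U_k-u_l)/T=1-t_l/T+O(\delta)$.

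Let $x^{(l)}$ be the state at phase $U_k$ when only the first $l$ impulses are applied. Scale the $l$th impulse continuously from $0$ to $c_l$. Every intermediate trajectory is a path, so Eqs. (15) and (16) give

$$
x^{(l)}-x^{(l-1)}=G(u_l,t_l/T)c_l+O(\delta|c_l|)
$$

Summing over $l$ yields

$$
x_{\rm end}-x^\circ(U_k)=\sum_lG(u_l,t_l/T)c_l+O(\delta J)\tag{23}
$$

The states $x_{\rm end}$ and $x_f$ can differ only by a multiple of $2\pi\sin I_0$ in $h$. Both are within $O(\delta)$ of $x^\circ(U_k)$, so they coincide. Equations (21) and (23) now give $|d_k|=O(J)$, and then Eq. (22). ∎

## IV. Correction Algorithm and Iteration Process

### A. Placement of Impulses

Take a model solution with at most six impulses that produces $d_k$ at cost $J_0\le2K\delta$. Append the three trim nodes with zero impulses. Order the resulting $n\le9$ nodes by epoch, and put $U=U_k$. Let $u_l$ be the first phase congruent to $\theta_l$ that is not less than

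$$
u_0+s_l(U-u_0-3\pi n)+3\pi(l-1)\tag{24}
$$

Since $|k|/T\le|d_k|\le CJ_0$, we have $U-u_0=T(1+O(\delta))$. Hence

$$
u_1\ge u_0,\qquad u_{l+1}-u_l>\pi,\qquad U-u_n>\pi,\qquad\frac{U-u_l}{T}=1-s_l+O(\delta)\tag{25}
$$

Impulse $l$ is fired when the chaser's own phase reaches $u_l$. Phase jumps are $O(\delta)$, so the impulses occur in order and before phase $U$.

Let $F(c)$ be the state at phase $U$ under the full dynamics (1), where $c=(c_1,\dots,c_n)$. The equality $F(c)=x_f$ is an exact rendezvous, because its last component states that $t=T$.

### B. Correction of Impulses

Let $Sz$ assign the impulses (7) to the trim nodes and zero to all other nodes. Starting from the model solution $c^0$, iterate

$$
z^\nu=x_f-F(c^\nu),\qquad c^{\nu+1}=c^\nu+Sz^\nu\tag{26}
$$

**Lemma 4.** *The residuals satisfy $|z^\nu|\le(C\delta)^{\nu+1}J_0$. Every iterate costs at most $(1+C\delta)J_0$, and the iterates converge to an exact rendezvous.*

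*Proof.* The vectors $c$ of cost at most $4K\delta$ form a convex set. On this set, $F$ is a composition of at most ten coasting maps and nine maps $\mathcal I_{u_l}$. Lemma 2, Eq. (25), and the chain rule give $\partial F/\partial c_l=G(\theta_l,s_l)+O(\delta)$. Let $\mathbf G$ be the matrix with blocks $G(\theta_l,s_l)$. Then

$$
F(c')-F(c)=\mathbf G(c'-c)+O(\delta|c'-c|)\tag{27}
$$

We have $F(0)=x^\circ(U)$ and $\mathbf Gc^0=d_k$. Equations (21) and (27) therefore give $|z^0|\le C\delta J_0$. Since $\mathbf GS=\mathrm{Id}$, Eq. (27) also gives $|z^{\nu+1}|\le C\delta|z^\nu|$ while the iterates remain in the set.

For small $\delta$, the corrections have total size at most $K\sum_\nu|z^\nu|=O(\delta J_0)$, which is at most $J_0$. By induction, the iterates remain in the set and converge. Continuity gives $F(c^\infty)=x_f$. ∎

The trim impulses are thus only an $O(\delta)$ fraction of the cost. Any uniformly bounded right inverse of $\mathbf G$ can replace $S$. In particular, the trim nodes can be dropped when the other nodes already provide such an inverse.

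### C. Iteration Process

**Algorithm 1: Rendezvous with a global cost bound**

| Step | Operation |
|---|---|
| 1 | Predict the orbit without impulses and compute $d$ from Eq. (3) |
| 2 | Minimize $\gamma_{P,Q}(d_k)$ over integer $k$, using three cone programs |
| 3 | Reduce to at most six impulses, append the trim nodes, and place all nodes by Eq. (24) |
| 4 | Predict the orbit to phase $U_k$ and compute the residual $z$ |
| 5 | Stop if $z$ meets the tolerance; otherwise add $Sz$ and return to step 4 |

**Theorem 1.** *Under (A1)–(A4) and $\delta\le\delta_0$, the global optimum of the nonlinear problem satisfies*

$$
|V^*-\Lambda|\le C\delta\Lambda\tag{28}
$$

*Algorithm 1 converges to an exact rendezvous with at most nine impulses. The cost $J$ of every iterate and of the limit, and the residual after $\nu$ corrections, satisfy*

$$
J\le\rho\,(1+C\delta)\,V^*,\qquad|z^\nu|\le(C\delta)^{\nu+1}V^*\tag{29}
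$$

*Proof.* We have $\Lambda\le\gamma(d)\le K\delta$. Applying Lemma 4 to a minimizer of Eq. (10) gives $V^*\le(1+C\delta)\Lambda$.

Conversely, consider any rendezvous plan, of cost $J$. If it is not small, then $J>\Lambda$. If it is small, Lemma 3 and the triangle inequality give $\Lambda\le\gamma(d_k)\le(1+C\delta)J$. Taking the infimum over plans proves Eq. (28).

By Lemma 1, step 2 returns a cost $J_0\le\rho\Lambda\le2K\delta$. Lemma 4 and Eq. (28) then give Eq. (29). ∎

Taking $P$ and $Q$ of order $\delta^{-1/2}$ makes the cost ratio $1+O(\delta)$. For a fixed grid tolerance, the size of the cone programs does not grow with the number of revolutions.

Once $T|z^\nu|\le1$, the last impulse precedes time $T$, and the position and velocity errors at that time are $O(T|z^\nu|)$. Reducing them below a tolerance $\epsilon_f<1$ therefore takes

$$
O\Big(1+\frac{\log(T/\epsilon_f)}{\log(1/(C\delta))}\Big)
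$$

orbit predictions. No numerical transition matrix, evolutionary search, or final Lambert arc is required.

## V. Analytical Comparison

### A. Impulses Confined to the Ends of the Transfer

Fix $D\ge14$. Let $V_D$ be the infimum of the cost over rendezvous plans whose impulses all lie within $D$ nominal periods of time $0$ or time $T$. This class contains the first- and last-revolution strategy of [14], and it allows any number of impulses. In this subsection, $C$ may also depend on $D$.

**Theorem 2.** *Under the assumptions of Theorem 1,*

$$
V_D\le\Big(\min\Big\{\frac{\sqrt7}{2},\ \sec\frac w2\Big\}+C\delta\Big)V^*\tag{30}
$$

*with the secant omitted when $|w|\ge\pi$. Conversely, under (A1)–(A3) there are target states satisfying (A4) for which $V^*>0$ and*

$$
V_D\ge\Big(\sqrt{\frac{7}{4+3|\cos(w/2)|}}-C\delta\Big)V^*\tag{31}
$$

*At $|w|=\pi$, both leading constants equal $\sqrt7/2$.*

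*Proof.* Apply Lemmas 1 and 4 with $P=1$ and $Q=\infty$. All nodes have epoch $0$ or $1$, and Eq. (24) places them within $27\pi$ of $u_0$ or $U$. The resulting plan belongs to the class, so Eq. (28) gives Eq. (30).

For the converse, apply the single impulse $\eta(0,2,\sqrt3)/\sqrt7$ at the first ascending node after time $T/2$. Take the resulting state at time $T$ as the target. Then $V^*\le\eta$.

Equations (20) and (23) were derived without (A4). Their $\tau$ components, together with $|d_\tau|\le3\pi/(2T)$, give $|k|/T=O(\eta)$. It follows that $|d|=O(\eta)$, so (A4) holds for all $0<\eta\le\delta/C$.

Choose $\lambda_e=e^{\mathrm iw/2}$ and $\lambda_I=\sqrt3$, with the other components zero. Since $\lambda\cdot b=0$, the number $\lambda\cdot d_k$ does not depend on $k$. Applying Lemma 3 to the single impulse gives

$$
\lambda\cdot d=(\sqrt7+O(\delta))\,\eta\tag{32}
$$

In particular, $d\ne0$ and $V^*>0$. With $\zeta=\theta+w(\tfrac12-s)$, Eq. (12) becomes

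$$
|p|^2=\sin^2\zeta+4\cos^2\zeta+3\cos^2\theta=4+3\cos(\zeta+\theta)\cos(\zeta-\theta)\tag{33}
$$

At $s=0$ and $s=1$, this is at most $4+3|\cos(w/2)|$.

Now consider a rendezvous plan of cost $J$ in the restricted class. If it is not small, then $J>4\eta$, which exceeds the claimed bound. Otherwise, its epochs are within $2\pi D/T=O(\delta)$ of $0$ or $1$, and Lemma 3 gives

$$
\lambda\cdot d\le\Big(\sqrt{4+3|\cos(w/2)|}+C\delta\Big)J
$$

Together with Eq. (32) and $V^*\le\eta$, this proves Eq. (31). ∎

The loss comes from the rotation of the perigee. At midcourse, the required changes of eccentricity and inclination are aligned, so one impulse makes both. At the ends they are misaligned by $w/2$. When $|w|=\pi$, the primer at the ends has constant magnitude and is the singular primer of the classical near-circular theory [2,3].

### B. Debris Removal and Phasing Missions

Table 1 evaluates the closed-form constants for the two chasers and durations used in [14].

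**Table 1 Constants of the bounds, omitting the $O(\delta)$ terms**

| Quantity | Debris removal | Low-altitude phasing |
|---|---|---|
| Semi-major axis, km | 7163 | 6638 |
| Inclination, deg | 98.64 | 42.05 |
| Duration, days | 24.88 | 14 |
| $\varepsilon T$ | 1.92 | 1.41 |
| $w$, rad | −1.28 | 1.86 |
| Lower bound on the worst $V_D/V^*$, Eq. (31) | 1.045 | 1.099 |
| Upper bound on $V_D/V^*$, Eq. (30) | 1.25 | 1.323 |
| $\rho$ for $P=8$, $Q=48$ (432 cones) | < 1.006 | < 1.009 |

To leading order, some targets force any first- and last-revolution method to spend at least 4.5% and 9.9% more than the optimum. The corresponding excess of Algorithm 1 is below 0.6% and 0.9% for every admissible target. These are worst-case statements, so they do not conflict with the good average performance reported in [14].

The guarantees are asymptotic in $\delta$. The constants $C$ and $\delta_0$ have not been evaluated, and it is not claimed that these two missions satisfy $\delta\le\delta_0$. Strong drag enlarges $\delta$, and proximity to a tesseral resonance or an equatorial orbit enlarges $C$. Eclipse transitions must be smoothed to satisfy (A2).

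## VI. Conclusion

The global minimum cost of a long-duration perturbed rendezvous near a circular orbit is given by a six-dimensional convex model, with relative error $O(\delta)$ uniformly in the number of revolutions. Triggering impulses on the chaser's own phase, and treating time as a state, makes a closed-form correction converge geometrically under the full dynamics. The resulting rendezvous is exact and has a proven cost bound against every impulsive plan. Restricting maneuvers to the first and last revolutions has a sharp worst-case loss factor of $\sqrt7/2$. Allowing intermediate epochs reduces the leading loss to at most $\sec(w/2P)$.
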